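\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb,enumerate,hyperref}
\usepackage[margin=2.6cm]{geometry}

\def\C{\mathbb{C}}\def\P{\mathbb{P}}\def\R{\mathbb{R}}
\def\De{\Delta}\def\be{\beta}\def\ga{\gamma}\def\ep{\epsilon}\def\om{\omega}
\def\smin{\setminus}\def\sset{\subset}
\def\tX{\tilde X}\def\tpi{\tilde\pi}\def\tr{\tilde r}
\DeclareMathOperator{\Link}{Link}\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\diam}{diam}\DeclareMathOperator{\tord}{tord}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}

\title[The discriminant criterion for fast loops]{A short proof of the discriminant criterion for fast loops\\ (and a correction to its covering data)}
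\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{secnumdepth}{3}\setcounter{tocdepth}{1}

\begin{abstract}
Let $X$ be a reduced complex-analytic surface germ, with any singularity, presented as a convenient covering of $(\C^2,o)$. Kerner and Mendes characterized the existence of fast loops on $X$ by an inequality on the ramification data. We give a short proof of both directions: over a horn around any real half-line, $X$ retracts to one finite graph, and fast loops exist exactly when some such graph has a cycle.

One term of the inequality has two descriptions in the original paper, and these are not equivalent. We prove the criterion in full generality for one of them. For the other we prove one implication, and refute the converse by a normal surface in $(\C^3,o)$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Topologically, a complex-analytic germ $X\sset(\C^N,o)$ is the cone over its link. Now measure distances in $X$ by lengths of paths. If $X$ is bi-Lipschitz equivalent to that cone, it is called inner metrically conical (IMC).

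Curve germs are always IMC, but surface germs need not be, \cite{BF}. The basic obstruction is a fast loop, \cite{BFN}: a circle in the link that shrinks faster than the link does, and cannot be contracted nearby. For normal surfaces there is no other obstruction, and fast loops are visible on a resolution graph, \cite{BNP}. The inner classification of \cite{BNP} was recently extended to irreducible surfaces with non-isolated singularities, again via resolution, \cite{Cherik}.

Kerner and Mendes \cite{KM} found a criterion that needs no resolution and applies to all reduced surface germs. To our knowledge theirs is the only proof so far. Here we give a simpler one.

\subsection{The fast loop criterion}
\subsubsection{}
Fix a convenient covering $\pi:X\to(\C^2,o)$ of degree $p$. Split its discriminant into tangential components, $\De=\cup\De_k$, and these into branches $\De_{k,i}$, with total ramification indices $q_i$. Let $r_k$ be the number of connected components of $X$ over a small disc transversal to $\De_k$. (See \S\ref{Sec.Data}.)

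\smallskip\noindent
{\bf Theorem \ref{Thm.Main}} (cf.\ \cite[Theorem 3.2]{KM}). {\em Fast loops are absent from $X$ exactly when every non-smooth $\De_k$ satisfies $p>r_k-1+\sum_i q_i\cdot\mult(\De_{k,i})$.}

\smallskip
The proof has one construction. Surround a real half-line of $\C^2$ by solid horns of exponents $\be\ge1$ close to $1$. Their preimages in $X$ all retract to the same graph. If the graph is a forest, the preimages with $\be>1$ are the neighborhoods in which thin loops contract. If it has a cycle, the preimage with $\be=1$ shows that no contraction exists.

Thus we do not need the H\"older polyhedra, the foliations by arcs, the blowup, or the sliding of paths along $\De$ used in \cite{KM}. Nor do we need to know beforehand that fast loops lie near the critical locus, since all half-lines are treated alike. Besides the basics of \S\ref{Sec.Notations} and \S\ref{Sec.Coverings}, we use two short lemmas, both proved here.

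\subsubsection{}
A correction to the statement is necessary. In \cite[\S3.1]{KM} the number $r_k$ is introduced by counting local components on the blowup of $X$. Denote that count by $\tr_k$. It is then identified with the number $r_k$ above. In fact one has only $\tr_k\le r_k$.
\begin{itemize}
\item With $r_k$, the criterion holds under exactly the hypotheses of \cite{KM}.
\item With $\tr_k$, the inequalities are still necessary for the absence of fast loops (Corollary \ref{Cor.Blowup}).
\item With $\tr_k$, they are not sufficient, even for normal hypersurfaces (\S\ref{Sec.Example}). So this half of \cite[Theorem 3.2 and Corollary 3.3]{KM} is false if read with the blowup definition.
\end{itemize}

\subsection{Credits}
The criterion is due to Kerner and Mendes. So are the transversal fibre, its retraction to the preimage of a path, and its Euler characteristic, i.e.\ our Step 2. Horns around special tangent lines are used in \cite[\S1]{BNP} to describe the thin part of a normal surface; for horn neighborhoods in general see \cite{BFG}, \cite{FHPS}. Lemma \ref{Lem.Thin} is known; a version is stated without proof in \cite[Lemma 2.6]{KM}. We prove it by a classical length estimate of tame geometry, cf.\ \cite{YC}. Lemma \ref{Lem.Lift} is a form of the usual path lifting for ramified coverings. The trivialization of marked discs in Step 1 goes back to \cite{FN}.

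\subsection{The structure of the paper}
\S2 recalls convenient coverings and fast loops, and proves the two lemmas. In \S3 we define the covering data, prove the criterion, and deduce the IMC criterion for normal germs. The comparison of $r_k$ and $\tr_k$ comes last, and is not used in the proof.

\subsection{Notations and conventions}\label{Sec.Notations}
\begin{enumerate}[\bf i.]
\item $X\sset(\C^N,o)$ is a reduced complex-analytic germ of pure dimension two. Subgerms are closed and subanalytic, and are identified with small representatives. We put $\Link_s[Y]:=Y\cap\{\|v\|=s\}$, for $0<s\ll1$. Betti numbers are denoted by $h^j$.

\item Arcs are subanalytic, and are parametrized by the distance to $o$. The tangent cone $T_Y$ is the union of the tangent half-lines of the arcs of $Y$. The germ $Y$ is {\em thin} if $\dim_\R T_Y<\dim_\R Y$. By $\tord_Y(\ga_1,\ga_2)$ we denote the order in $s$ of the inner distance, in $Y$, from $\ga_1(s)$ to $\ga_2(s)$.

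\item We use the following textbook facts, see \cite{vdD}, \cite{vdDM}.
\begin{itemize}
\item (Conic structure) For small $\ep$ there is a continuous subanalytic map $\Psi:\Link_\ep[Y]\times[0,\ep]\to Y$ such that $\Psi(\cdot,s)$ is a homeomorphism onto $\Link_s[Y]$ for $s>0$, and is the identity for $s=\ep$. It can be chosen to respect finitely many given subgerms. The link has a finite subanalytic triangulation.
\item (Growth) A subanalytic function that is $o(s)$ is $O(s^c)$ for some $c>1$.
\item (Finiteness) If $\phi:[0,1]\times[0,\ep]\to\R$ is continuous and subanalytic, then the number of monotonicity intervals of $\phi(\cdot,s)$ is bounded independently of $s$.
\end{itemize}
\end{enumerate}

\section{Preparations}

\subsection{Convenient coverings (lifting homotopies)}\label{Sec.Coverings}
The restriction $\pi:X\to(\C^2,o)$ of a linear projection is a {\em convenient covering} if the kernel of the projection meets $T_X$ only at $o$. Then $\|v\|\le const\cdot\|\pi(v)\|$ on $X$, and the map $T_X\to\C^2$ is finite. Hence every subgerm $Y\sset X$ satisfies
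\begin{equation}\label{Eq.Cones}
T_{\pi(Y)}=\pi(T_Y),\qquad \dim_\R T_{\pi(Y)}=\dim_\R T_Y.
\end{equation}
The discriminant $\De$ is the image of the locus where $\pi$ is not a local isomorphism, with its reduced structure. It is a curve germ, or $\{o\}$, or empty. We fix a representative over a small ball $B\sset\C^2$. Then $\pi$ is proper, has finite fibres, and is an unramified covering of degree $p$ over $B\smin\De$. The restriction of $\pi$ over $\De\smin o$ is an unramified covering too, as $\pi^{-1}\De\to\De$ is a finite map of curve germs.

Let $H\sset B\smin o$, and let $h_\tau:H\to B\smin o$, $\tau\in[0,1]$, be a homotopy that starts at the inclusion. Call it {\em admissible} if each track $\tau\mapsto h_\tau(u)$ either lies in $\De$, or avoids $\De$ for all $\tau<1$.

\begin{Lemma}\label{Lem.Lift}
An admissible homotopy lifts uniquely to a homotopy $\pi^{-1}H\to X$ that starts at the inclusion. In particular, an admissible deformation retraction $H\rightsquigarrow H'$ lifts to a deformation retraction $\pi^{-1}H\rightsquigarrow\pi^{-1}H'$.
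\end{Lemma}
\begin{proof}
Fix a compact $K\sset B$ and $\eta>0$. Each $u\in K$ has a neighborhood whose preimage lies in disjoint open balls of diameter $<\eta$ around the points of $\pi^{-1}(u)$. Let $\lambda$ be a Lebesgue number of this cover of $K$. Then
\begin{equation}\label{Eq.Small}
\text{every connected } S\sset\pi^{-1}K \text{ with } \diam\pi(S)<\lambda \text{ has } \diam S<\eta .
\end{equation}
For $v\in\pi^{-1}H$, the track of $\pi(v)$ has a unique lift on $[0,1)$ starting at $v$, because it stays in the base of one of the two unramified coverings. By \eqref{Eq.Small} the lift is uniformly continuous, so it extends to $\tau=1$.

Let $v_n\to v$. The lifts starting at $v_n$ are equicontinuous, again by \eqref{Eq.Small}. Any uniform limit of a subsequence lifts the track of $\pi(v)$ and starts at $v$. By Arzel\`a--Ascoli and uniqueness, the lifts converge uniformly to the lift starting at $v$. So the lifted homotopy is continuous. Finally, constant tracks have constant lifts.
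\end{proof}

\subsection{Germs with one-dimensional tangent cone}
\begin{Lemma}\label{Lem.Thin}
Suppose a subgerm $U\sset X$ has connected link and $\dim_\R T_U=1$. Then $T_U$ is a half-line, and there is $c>1$ such that $\tord_U(\ga_1,\ga_2)\ge c$ for all arcs $\ga_1,\ga_2\sset U$.
\end{Lemma}
\begin{proof}
The unit vectors of $T_U$ form a finite set. For small $\ep$ the connected set $\{v/\|v\| : v\in U,\ 0<\|v\|\le\ep\}$ lies in an arbitrarily small neighborhood of this finite set, and its closure contains the whole of it. So there is only one unit vector. Hence $\diam\Link_s[U]$ is $o(s)$, and thus $O(s^c)$ with $c>1$.

Take a conic structure $\Psi$ that respects $\ga_1,\ga_2$. Join $\ga_1(\ep)$ to $\ga_2(\ep)$ by a subanalytic path $\sigma$ in $\Link_\ep[U]$. The path $\Psi(\sigma(\cdot),s)$ joins $\ga_1(s)$ to $\ga_2(s)$ in $\Link_s[U]$. Each of its $2N$ real coordinates has at most $M$ monotonicity intervals, with $M$ independent of $s$. So its length is at most $2NM\cdot\diam\Link_s[U]=O(s^c)$.
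\end{proof}

\subsection{Fast loops}
We follow \cite[Definition 2.10]{KM}. A neighborhood of a subgerm $Y\sset X$ is a subgerm that contains $Y\smin o$ in its interior.
\begin{Definition}\label{Def.Fast}
\begin{enumerate}[\bf i.]
\item A neighborhood $U$ of $Y$ is {\em hornic} if there is $c>1$ such that each arc $\ga\sset U$ has $\tord_X(\ga,\ga')\ge c$ for some arc $\ga'\sset Y$. Note that then $T_U=T_Y$.
\item A deformation retraction of a germ is {\em linkwise} if it preserves each link.
\item A {\em fast loop} is a thin subgerm $Y\sset X$ with link $S^1$, such that no hornic neighborhood of $Y$ retracts linkwise to a germ $Y'$ with $\dim_\R Y'=\dim_\R T_{Y'}\le\dim_\R T_Y$.
\end{enumerate}
\end{Definition}
A thin germ $Y$ with link $S^1$ has $\dim_\R T_Y=1$. By Lemma \ref{Lem.Thin} and \eqref{Eq.Cones}, the cone $T_{\pi(Y)}$ is a real half-line $\ell\sset\C^2$. We say that $Y$ {\em lies over} $\ell$.

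\section{Detecting fast loops via horns}

\subsection{The covering data}\label{Sec.Data}
Group the branches of $\De$ according to their tangent lines. The groups are the tangential components, $\De_k=\cup_i\De_{k,i}$. (There are none if $\De$ is not a curve.)
\begin{itemize}
\item The total ramification index over $\De_{k,i}$ is $q_i:=p-\sharp\pi^{-1}(u)$, where $u\in\De_{k,i}\smin o$.
\item Choose linear coordinates $(x,y)$ with $T_{\De_k}=V(y)$, and a small $x_o\neq0$. Take a closed disc $D_k\sset V(x-x_o)\cap B$ that misses the other components of $\De$ and contains $\De_k\cap V(x-x_o)$ in its interior. It meets each branch $\De_{k,i}$ in $\mult(\De_{k,i})$ points. Put
\[
F_k:=\pi^{-1}D_k,\qquad r_k:=h^0(F_k).
\]
\end{itemize}
Any two such discs are related by an isotopy whose tracks lie in $\De$ or avoid $\De$. Lifting this isotopy and its reverse, by Lemma \ref{Lem.Lift}, we see that the topological type of $F_k$ is independent of the choices. In \cite{KM} this fibre, without its boundary, is called $\pi^{-1}Ball$.

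\subsection{The criterion for surface germs}
\begin{Theorem}\label{Thm.Main}
Let $\pi:X\to(\C^2,o)$ be a convenient covering of degree $p$. The germ $X$ has no fast loops if and only if every tangential component with $\mult(\De_k)\ge2$ satisfies
\begin{equation}\label{Eq.Criterion}
p>r_k-1+\sum_i q_i\cdot\mult(\De_{k,i}).
\end{equation}
In particular, there are no fast loops when $\De$ is a point or an ordinary multiple point.
\end{Theorem}
\begin{proof}
Fix any real half-line $\ell\sset\C^2$ starting at $o$. Let $m\ge0$ be the total multiplicity of the branches of $\De$ tangent to the complex line $\C\ell$.
\begin{itemize}
\item Step 1 retracts the preimages of the horns around $\ell$ to one fibre $F$.
\item Step 2 retracts $F$ to a graph and computes $h^1(F)$.
\item Step 3 shows: a fast loop over $\ell$ exists if and only if $h^1(F)>0$.
\end{itemize}

\smallskip\noindent{\bf Step 1.}
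Take linear coordinates with $\ell=\R_{\ge0}\cdot(1,0)$, and write $t:=\re x$. For rational $\be\ge1$ put
\[
A_\be:=\{x:\ 0<t\le1,\ |\im x|\le t^\be\},\qquad H_\be:=\{(x,y):\ x\in A_\be,\ |y|\le t^\be\}.
\]
Thus $H_1$ is a solid cone around $\ell$. For $\be>1$ the horn $H_\be\sset H_1$ has tangent cone $\ell$. We can arrange that $H_1\sset B$ and, for some rational $b>1$,
\begin{equation}\label{Eq.Graphs}
\De\cap H_1 \text{ consists of $m$ disjoint continuous graphs } y=g_j(x) \text{ over } A_1,\quad |g_j|<t^b.
\end{equation}
Indeed, rescale $y$ so that no tangent of $\De$ other than $\C\ell$ lies in $\{|y|\le|x|\}$. Near $o$, only the branches tangent to $\C\ell$ then meet $H_1$. Over $t>0$ they are given by $m$ distinct Puiseux series of order $>1$. Take $b>1$ below these orders. Then \eqref{Eq.Graphs} holds for small $t$, and after a homothety it holds for $t\le1$.

From now on $1\le\be\le b$. Put
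\[
W_\be:=\pi^{-1}H_\be,\qquad D:=\{x=1,\ |y|\le1\},\qquad F:=\pi^{-1}D.
\]
{\em Claim. The inclusions of $F$ and of $\Link_s[W_\be]$ into $W_\be$, and the inclusion $W_\be\sset W_1$, are homotopy equivalences.}

In the coordinate $w=y/t^\be$, each fibre of $H_\be\to A_\be$ is the unit disc, and $\De$ marks on it $m$ distinct interior points $w_j(x)$. This family of marked discs is locally trivial. Indeed, near $x_o$ use
\[
w\mapsto w+\sum_j\phi_j(w)\big(w_j(x)-w_j(x_o)\big),
\]
where the $\phi_j$ are smooth, supported in the open disc, and $\phi_j(w_i(x_o))=\delta_{ij}$. As $A_\be$ is contractible, the family is trivial:
\[
(H_\be,\ H_\be\cap\De)\cong A_\be\times(D,\ D\cap\De).
\]
So each deformation retraction of $A_\be$ gives an admissible one of $H_\be$. By Lemma \ref{Lem.Lift}, $W_\be$ deformation-retracts to $F$, and also to $W_\be\cap\{t\le a\}$ for each $0<a\le1$. Since $F$ is the same for all $\be$, the inclusion $W_\be\sset W_1$ is a homotopy equivalence.

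It remains to treat the link. It is a deformation retract of $N_s:=W_\be\cap\{\|v\|\le s\}$. For $s'\ll a\ll s$ we have
\[
N_{s'}\ \sset\ W_\be\cap\{t\le a\}\ \sset\ N_s\ \sset\ W_\be .
\]
The composition of the first two inclusions is a homotopy equivalence, by the conic structure. So is the composition of the last two. Hence so are all three inclusions, and the claim follows.

\medskip\noindent{\bf Step 2.}
If $m\ge2$, order the points of $D\cap\De$ lexicographically and join consecutive ones by segments. This gives a simple path $J$. If $m\le1$, let $J$ be one interior point of $D$, with $D\cap\De\subseteq J$. The disc $D$ is the mapping cylinder of a map $\partial D\to J$, and the resulting retraction $D\rightsquigarrow J$ is admissible. Thus $F$ deformation-retracts to the finite graph $\pi^{-1}J$.

If $m\le1$, the graph has no edges, and $h^1(F)=0$. If $m\ge2$, then $\C\ell=T_{\De_k}$ for a non-smooth $\De_k$, and $F=F_k$. The graph has $p(m-1)$ edges, $pm-\sum_i q_i\cdot\mult(\De_{k,i})$ vertices, and $r_k$ components. Therefore
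\begin{equation}\label{Eq.Betti}
h^1(F_k)=r_k-p+\sum_i q_i\cdot\mult(\De_{k,i}).
\end{equation}
So \eqref{Eq.Criterion} says exactly that $h^1(F_k)=0$.

\medskip\noindent{\bf Step 3.}
\begin{enumerate}[\bf i.]
\item Suppose $h^1(F)>0$. Triangulate $\Link_\ep[W_b]$. Its first homology is generated by simple closed edge paths. By the claim, one such circle $Z$ is non-contractible in $W_1$. Let $Y:=\Psi(Z\times[0,\ep])$, where $\Psi$ is a conic structure of $W_b\cup o$. Each $\Link_s[Y]$ is a circle that is non-contractible in $W_1$. As $b>1$, we have $T_{\pi(Y)}=\ell$. So $Y$ is thin, by \eqref{Eq.Cones}.

Let $U$ be a hornic neighborhood of $Y$. Then $T_{\pi(U)}=\ell$, hence $\Link_s[U]\sset W_1$ for small $s$. A linkwise retraction of $U$ to a germ of dimension $\le1$ would deform the circle $\Link_s[Y]$, inside $W_1$, into a finite set. This is impossible. Thus $Y$ is a fast loop over $\ell$.

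\item Suppose $h^1(F)=0$. The graph of Step 2 is then a forest. By the claim, the components of $W_\be$ are finite in number and have contractible links.

Let $Y$ be a thin germ with link $S^1$, lying over $\ell$. On $\pi(Y)$ one has $|\im x|+|y|=o(t)$. By the growth property this is $o(t^\be)$ for some $1<\be\le b$. So the connected set $Y\smin o$ lies in the interior of one component of $W_\be$. Adding $o$ to this component we get a neighborhood $U$ of $Y$. By \eqref{Eq.Cones} we have $\dim_\R T_U=1$, so $U$ is hornic by Lemma \ref{Lem.Thin}.

The link of $U$ is a contractible polyhedron, so it deformation-retracts to a point. The conic structure extends this to a linkwise retraction of $U$ to an arc. Thus $Y$ is not a fast loop.
\end{enumerate}

Every fast loop lies over some half-line. So $X$ has no fast loops if and only if $h^1(F)=0$ for all $\ell$. By Step 2 this is the stated condition.
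\end{proof}

\begin{Remark}
In \cite[Definition 3.1]{KM.wh} fast loops are defined via link-preserving homotopies of $Y$ inside open hornic neighborhoods. The theorem holds for that definition too. Part i.\ of Step 3 excludes such homotopies as well. In part ii.\ restrict the retraction to $Y$. It takes place in the interior of a component of $W_{\be'}$, for any $1<\be'<\be$.
\end{Remark}

\begin{Corollary}[cf.\ {\cite[Corollary 3.3]{KM}}]\label{Cor.IMC}
A normal surface germ is IMC if and only if \eqref{Eq.Criterion} holds for all the non-smooth $\De_k$.
\end{Corollary}
\begin{proof}
Suppose \eqref{Eq.Criterion} fails. The circles $\Link_s[Y]$ of Step 3.i have length $o(s)$, by the estimate in Lemma \ref{Lem.Thin}. In a cone over a compact manifold, a loop of length $o(s)$ at distance $\ge const\cdot s$ from the vertex contracts within a set of inner diameter $o(s)$. So if $X$ were IMC, these circles would contract in $W_1$, which they do not.

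Suppose $X$ is not IMC. By \cite[Theorem 7.5, Corollary 1.8]{BNP} there are loops of length $o(s)$ in $\Link_s[X]$ that are non-contractible in the link. Along a sequence $s\to0$ the directions of their projections converge to a half-line $\ell$. For a fixed small $a$ these loops eventually lie in $W_1\cap\{t\le a\}$, and are non-contractible there. This set has the homotopy type of the graph of Step 2. Hence $h^1(F)>0$, and \eqref{Eq.Criterion} fails.
\end{proof}

\subsection{Counting components on the blowup}
Blow up the origins, to get the finite map $\tpi:\tX\to Bl_o(\C^2,o)$. The line $T_{\De_k}$ defines a point $o_k$ of the exceptional $\P^1$. Let $\tr_k$ be the number of connected components of the multi-germ $(\tX,\tpi^{-1}(o_k))\smin\P T_X$. This is the first description of $r_k$ in \cite[\S3.1]{KM}.

\begin{Corollary}\label{Cor.Blowup}
One has $\tr_k\le r_k$. Hence, if $p\le\tr_k-1+\sum_i q_i\cdot\mult(\De_{k,i})$ for some non-smooth $\De_k$, then $X$ has a fast loop.
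\end{Corollary}
\begin{proof}
In the coordinates of \S\ref{Sec.Data}, take $C:=\{0<|x|\le\ep,\ |y|\le\delta|x|\}$, with $\ep\ll\delta\ll1$. Then $\pi^{-1}C$ is a small representative of the punctured multi-germ. Every point of $C$ is joined to the disc $D_k=C\cap V(x-\ep)$ by a path in $C$ that lies in $\De$ or avoids $\De$. Such paths lift. So every component of $\pi^{-1}C$ contains a component of $F_k$. Now apply Theorem \ref{Thm.Main}.
\end{proof}

Equality can fail, because a turn around $x=0$ can permute the components of $F_k$. In Step 2 of the proof in \cite{KM}, paths are pushed into the disc with their ends fixed. This cannot be done inside $C$ for a path that winds around $x=0$.

\subsubsection{An example: a normal germ whose fast loops are missed by $\tr_k$}\label{Sec.Example}
Take
\[
X=V(f)\sset(\C^3,o),\qquad f=(z^2-xy)^2+2x^2y^2z-x^5-y^5-x^6.
\]
The projection to $\C^2_{xy}$ is convenient, $p=4$, and $\P T_X$ is a double conic.

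\begin{enumerate}[\bf i.]
\item {\em $X$ is normal, and $\tr_k\le2$ for all $k$.} In the chart $y=x\eta$, $z=x\zeta$, put $w=\zeta^2-\eta$. Then $\tX$ is given by
\begin{equation}\label{Eq.Chart}
w^2=x\cdot(1+\eta^5-2\eta^2\zeta+x).
\end{equation}
In the coordinates $(x,w,\zeta)$ this reads
\[
w^2+(5\zeta^8-4\zeta^3)xw-x^2-x(1-\zeta^5)^2+xw^2(\dots)=0.
\]
So $\tX$ is smooth along the exceptional curve $x=w=0$, except where $\zeta=\om$, $\om^5=1$. At such a point give $x$, $w$, $\zeta-\om$ the weights $2,2,1$. The initial form is $w^2+\om^3xw-x^2-25\om^3x(\zeta-\om)^2$. Its critical point is isolated, as $\om^6+4\ne0$. Hence the singularity of $\tX$ is isolated. The only point of the conic outside this chart is $[0:1:0]$. There $\tX$ is smooth, because the quintic part of $f$ does not vanish.

Thus $X$ and $\tX$ have only isolated hypersurface singularities, and are normal. In particular $\tX$ is locally irreducible, and $\tr_k=\sharp\tpi^{-1}(o_k)\le2$.

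\item {\em $\sum_i q_i\cdot\mult(\De_{k,i})=2$ for all $k$.} The discriminant of $(z^2-P)^2+Qz-R$ in $z$ is
\[
256P^2(R^2-PQ^2)-256R^3+288PQ^2R-27Q^4.
\]
For $f$ its lowest-order part is $256\,x^2y^2(x^5-y^5)^2$, a union of seven double lines. As $X\smin o$ is smooth, so is the preimage of a general line, and a point of it with local degree $e$ contributes $e-1$ to the order of the discriminant. So the discriminant vanishes along $\De_{k,i}$ to order $q_i$, and the assertion follows.

\item {\em $r_k\ge3$ for the tangent line $y=x$.} Here $\tpi^{-1}(o_k)$ consists of the two points $\eta=1$, $\zeta=\pm1$. At $\zeta=-1$ the bracket in \eqref{Eq.Chart} equals $4$. So nearby the equation is $\zeta^2-\eta=\pm\sqrt{x}\cdot(\text{unit})$. For each sign, the implicit function theorem gives $\zeta$ as a holomorphic function of $(\sqrt x,\eta)$. Hence the part of $F_k$ near $\zeta=-1$ consists of two disjoint discs. The part near $\zeta=1$ gives at least one more component.
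\end{enumerate}

By i.\ and ii., every tangential component satisfies $p>\tr_k-1+\sum_i q_i\cdot\mult(\De_{k,i})$. Yet by iii.\ and \eqref{Eq.Betti}, whose count is valid for any $m\ge1$, the line $y=x$ has $h^1(F_k)\ge3-4+2=1$. So $X$ has a fast loop and is not IMC. The turn around $x=0$ exchanges the two discs of iii., and therefore $\tr_k$ counts them only once.

\end{document}
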